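\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}
\newtheorem{note}[definition]{Note}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\begin{document}
\title{Bipartite distance-regular graphs of large diameter;\\
at most three thin modules with endpoint two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a bipartite distance-regular graph with diameter $D$,
valency $k\ge 3$ and intersection numbers $b_i,c_i$, and let $T$ be its
subconstituent algebra at a vertex. MacLean and Terwilliger described each
thin irreducible $T$-module with endpoint 2 in terms of one real parameter,
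its local eigenvalue $\eta$, which is known to lie in a certain interval.
We show that when $D$ exceeds an absolute constant, this interval can be
replaced by three points. Either $\eta=-1$, or $\eta=-c_4/c_2$, or $\eta$ is
a single positive integer determined by the intersection array. The last
possibility requires $c_2=1$ and $D$ odd. Thus there are at most three
isomorphism classes of these modules, and the doubled Grassmann graphs show
that three is best possible. Nothing is assumed about the other
$T$-modules. As an application, suppose that $D$ is large and that at one
vertex all irreducible $T$-modules with endpoint 2 are thin. We show that
$\Gamma$ is a doubled Odd graph or a doubled Grassmann graph, or else
$c_i=1+q+\cdots+q^{i-1}$ for $1\le i\le D-1$, where $q=c_2-1\ge1$.

\medskip\noindent
{\bf Keywords}. Distance-regular graph, Terwilliger algebra, thin module,
local eigenvalue, Runge's method.\\
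{\bf 2020 Mathematics Subject Classification}. Primary 05E30; Secondary
05C50, 11D41.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a bipartite distance-regular graph with vertex set $X$,
diameter $D\ge4$, valency $k\ge3$, intersection numbers $b_i,c_i$ and
distance matrices $A_i$ (the definitions are in Section 2). Fix $x\in X$.
The subconstituent algebra $T=T(x)$ of Terwilliger \cite{T1} is generated by
$A_1$ and the projections $E^*_i$ onto the subconstituents at $x$. Up to
isomorphism $T$ has one irreducible module with endpoint 0 and one with
endpoint 1, and both are thin \cite{Cu1}. Our subject is the thin
irreducible $T$-modules with endpoint 2. For such a module $W$ the matrix
$E^*_2A_2E^*_2$ acts on $E^*_2W$ as a scalar $\eta$, the {\it local
eigenvalue} of $W$.

\medskip\noindent
We first review what is known. Curtin \cite{Cu2} showed that $\eta$
determines $W$ up to isomorphism. Let $\theta_0>\cdots>\theta_D$ be the
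eigenvalues of $\Gamma$, put $d=\lfloor D/2\rfloor$, and write
$\tilde\theta=-1-b_2b_3/(\theta^2-b_2)$. MacLean and Terwilliger
\cite{MT1} proved $\tilde\theta_1\le\eta\le\tilde\theta_d$. In
\cite{MT1,MT2} they found, for every $\eta$ in this interval, two
orthogonal bases of $W$, their norms, and the action of $A_1$. The
dimension of $W$ is $D-1$ if $\eta$ is an interior point, $D-2$ if $D$ is
even and $\eta=\tilde\theta_d$, and $D-3$ otherwise.

\medskip\noindent
This description takes $\eta$ as given. It does not say which values occur,
or how many. The results we know on that question impose a condition on the
whole graph. If $\Gamma$ is $Q$-polynomial then every irreducible
$T$-module is thin and is determined by its endpoint and dimension
\cite{Ca}. The graphs for which the irreducible modules with endpoint 2 are
all thin and form one class, respectively two classes, are characterized
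combinatorially by Curtin \cite{Cu3}, respectively MacLean and Miklavi\v c
\cite{MM}. The graphs for which these modules are all thin are studied
through their local eigenvalues in \cite{Cu2,Ma}.

\medskip\noindent
Our main result, Theorem \ref{main}, needs no condition of this kind. We
show that there is an absolute constant $D_0$ such that for $D\ge D_0$, the
local eigenvalue of any thin irreducible $T$-module with endpoint 2 is
\[
-1,\qquad -c_4/c_2,\qquad\mbox{or}\qquad \eta^+ .
\]
Here $\eta^+$ is an integer, at least $b_3$, which depends only on the
intersection array, and it can occur only if $c_2=1$ and $D$ is odd.
Consequently there are at most three isomorphism classes, and at most two
if $c_2>1$ or $D$ is even. Moreover the modules of dimension $D-2$
described in \cite[Section 14]{MT2} do not exist for $D\ge D_0$. We show
that all three values occur in the doubled Grassmann graphs, and that the
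result is false for $D=5$.

\medskip\noindent
We then suppose that, for a single vertex $x$, every irreducible $T$-module
with endpoint 2 is thin. For large $D$ we show in Theorem \ref{class} that
$\Gamma$ is a doubled Odd graph or a doubled Grassmann graph, or else
$c_i=1+q+\cdots+q^{i-1}$ for $1\le i\le D-1$, where $q=c_2-1\ge1$.

\medskip\noindent
The argument is arithmetic. The formulae of \cite{MT2} give a sequence of
rational functions of $k$ and $\eta$ whose values are algebraic integers.
When $D$ is large, $k$ exceeds any fixed power of the first few $c_i$. The
method of Runge \cite{Ru} (see also \cite[Section 9.6]{BG}) then puts
$(k,\eta)$ on an algebraic curve on which these functions have no finite
poles. By counting their zeros we find that only two branches of this curve
can carry a local eigenvalue other than $-1$. We use a compactness
argument, so we obtain no numerical value for $D_0$. We also leave open
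whether $\eta^+$ occurs outside the doubled Odd and doubled Grassmann
graphs.

\section{Preliminaries concerning the subconstituent algebra}

In this section we fix our notation. For background see
\cite{BCN,MT2,T1}.

\begin{definition}\label{A}\rm
Let $\Gamma$ be a bipartite distance-regular graph with vertex set $X$,
distance function $\partial$, diameter $D\ge4$ and valency $k\ge3$. Write
$\Gamma_i(y)$ for the set of vertices at distance $i$ from $y$, and $k_i$
for its size. Each vertex of $\Gamma_i(y)$ has $c_i$ neighbors in
$\Gamma_{i-1}(y)$ and $b_i=k-c_i$ neighbors in $\Gamma_{i+1}(y)$. Let $A_i$
be the $(0,1)$-matrix of the relation $\partial=i$, and put $A=A_1$. Give
$V=\C^X$ the standard Hermitian product. Fix $x\in X$, let $E^*_i$ be the
coordinate projection of $V$ onto $\C^{\Gamma_i(x)}$, and let $T$ be the
algebra generated by $A,E^*_0,\ldots,E^*_D$. Put
\[
R=\sum_iE^*_{i+1}AE^*_i,\qquad L=R^t,\qquad
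e_i=\frac{b_2b_3\cdots b_{i+1}}{c_1c_2\cdots c_i}\quad(0\le i\le D-1).
\]
\end{definition}

\noindent
The $c_i$ are nondecreasing, and $b_i\ge k/2$ when $2i\le D$
\cite[Proposition 4.1.6]{BCN}. Either $c_3=1$ or $c_3>c_2$
\cite[Theorem 5.4.1]{BCN}. For $v\in E^*_jV$ we have
\begin{equation}\label{Ri}
R^iv=c_1c_2\cdots c_i\,E^*_{i+j}A_iv.
\end{equation}

\noindent
The space $V$ is an orthogonal direct sum of irreducible $T$-modules. The
{\it endpoint} of an irreducible $T$-module $W\subseteq V$ is the least $i$
with $E^*_iW\ne0$, and $W$ is {\it thin} if $\dim E^*_iW\le1$ for all $i$.
Let $s_i$ be the characteristic vector of $\Gamma_i(x)$, and let $Y$ be the
orthogonal complement of $s_1$ in $E^*_1V$. By \cite{Cu1} (see
\cite[Sections 10, 11]{MT2}),
\begin{equation}\label{end1}
\|E^*_{i+1}A_iv\|^2=e_i\|v\|^2\qquad(v\in Y,\ 0\le i\le D-1).
\end{equation}
Moreover $E^*_2V$ is the orthogonal direct sum of $\C s_2$, $RY$ and a
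space $U$ of dimension $k_2-k$. The space $U$ is the sum of the $E^*_2W$
over the irreducible $T$-modules $W$ with endpoint 2.

\begin{definition}\rm
With reference to Definition \ref{A}, let $\Theta(\Gamma)$ be the set of
local eigenvalues of the thin irreducible modules with endpoint 2. Here we
allow every base vertex in every graph having the intersection array of
$\Gamma$.
\end{definition}

\begin{lemma}\label{galois}
The set $\Theta(\Gamma)$ consists of real algebraic integers and is closed
under algebraic conjugation. If $c_3=1$ then
$\Theta(\Gamma)\subseteq\{-1\}$.
\end{lemma}
\begin{proof}
The matrix $E^*_2A_2E^*_2$ is symmetric with integer entries. The
generators of $T$ are rational, so each automorphism of $\C$, applied to
coordinates, permutes the thin irreducible modules with endpoint 2. If
$c_3=1$ then the relation $\partial=2$ makes $\Gamma_2(x)$ a disjoint union
of $k$ cliques, whose characteristic vectors span $\C s_2+RY$. So
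$E^*_2A_2E^*_2$ acts on $U$ as $-1$.
\end{proof}

\section{Some rational functions}

In this section we restate the formulae of \cite{MT2} with the valency
replaced by an indeterminate.

\begin{definition}\label{rat}\rm
Let $t,\mu$ be indeterminates. Put
\[
\beta_h=c_{h-1}(t-c_h),\qquad \psi=\beta_2(1+\beta_3/\mu).
\]
Let $\psi_h$ be $\psi$ for even $h$ and $1$ for odd $h$. Put $Q_0=Q_1=1$
and $u_1=\xi_1=0$. For $h\ge2$ define
\begin{equation}\label{Q}
Q_h=\psi_hQ_{h-1}-\beta_hQ_{h-2},
\end{equation}
\begin{equation}\label{uxw}
u_h=\frac{\beta_h\beta_{h+1}Q_{h-2}}{Q_h},\qquad
\xi_h=\frac{\beta_hQ_{h-2}Q_{h+1}}{Q_{h-1}Q_h},\qquad
w_h=\frac{\psi_hQ_{h-1}}{\beta_hQ_{h-2}}.
\end{equation}
\end{definition}

\noindent
Observe that $Q_h$ is homogeneous of degree $\lfloor h/2\rfloor$ in
$\psi,\beta_2,\ldots,\beta_h$ and monic in $\psi$. Also
$Q_2=\beta_2\beta_3/\mu$, so $u_2=\mu$.

\begin{lemma}
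For $h\ge2$ we have
\begin{gather}
\xi_h=\beta_h+u_{h-1}-u_h,\qquad \xi_hu_{h+1}=\beta_{h+2}u_h,\label{rec}\\
u_h(w_h-1)=\beta_{h+1},\qquad u_hw_hw_{h+1}=\psi,\label{uw}\\
\beta_{h+1}w_{h+1}=\psi\Bigl(1-\frac1{w_h}\Bigr),\qquad
\beta_{h+2}w_{h+2}=\psi+\frac{\beta_{h+1}w_h}{1-w_h}.\label{wrec}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{Q}), each of $\xi_h+u_h$ and $\beta_h+u_{h-1}$ equals
$\psi_{h+1}\beta_hQ_{h-2}/Q_{h-1}$. The rest of (\ref{rec}) and (\ref{uw})
is immediate from (\ref{Q}), (\ref{uxw}). Eliminating $u_h$ from (\ref{uw})
gives the first equation in (\ref{wrec}). Applying it twice gives the
second.
\end{proof}

\noindent
Up to scaling, (\ref{rec}) is the recurrence of Curtin
\cite[Section 10]{Cu2}. At $t=k$ we have $Q_i=c_1\cdots c_iP_i(\psi)$,
with $P_i$ as in \cite[Section 6]{MT2}. In our notation the results we need
from that paper read as follows.

\begin{theorem}\label{MT}
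{\rm\cite[Sections 5, 6, 11, 12 and Theorems 14.5, 16.5, 17.1]{MT2}}
With reference to Definition \ref{A}, let $W$ be a thin irreducible
$T$-module with endpoint 2 and local eigenvalue $\eta$, and let
$v\in E^*_2W$ be a unit vector. Then $\eta$ determines $W$ up to
isomorphism, and $\eta\le\tilde\theta_d=b_3-1$ if $D$ is even. Let
$0\le i\le D-2$. If $\eta=-1$ then $\|E^*_{i+2}A_iv\|^2=e_i$. If
$\eta\ne-1$ then at
\begin{equation}\label{point}
(t,\mu)=(k,u),\qquad u=-c_2(1+\eta),
\end{equation}
we have $Q_i\ne0$ and $\|E^*_{i+2}A_iv\|^2=e_iQ_{i+2}/(Q_2Q_i)$.
\end{theorem}

\noindent
When a local eigenvalue $\eta\neq-1$ is given, the functions of Definition
\ref{rat} are evaluated at (\ref{point}) unless we say otherwise.

\begin{corollary}\label{int}
In Theorem \ref{MT} assume $\eta\ne-1$, and let $2\le h\le D-3$. Then $LR$
acts on $E^*_hW$ as $\xi_h$. The scalars $\xi_h,u_h$ are algebraic integers
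in $\Q(\eta)$, and
\[
0<\xi_h\le kc_{h+1},\qquad |u_h|\le hkc_{h+1}.
\]
\end{corollary}
\begin{proof}
The eigenvalue of $LR$ on $E^*_hW$ is $\|R^{h-1}v\|^2/\|R^{h-2}v\|^2$. By
(\ref{Ri}) and Theorem \ref{MT} it is positive and equals $\xi_h$. On
$E^*_hV$ the matrix $LR$ has nonnegative integer entries and row sums
$b_hc_{h+1}$. Finally $u_h=\sum_{j=2}^h(\beta_j-\xi_j)$ by (\ref{rec}).
\end{proof}

\section{Some inequalities}

We need a lower bound on the growth of the $c_i$ and an upper bound on the
$\xi_h$. The first inequality in the next lemma is due to Koolen \cite{Ko}.

\begin{lemma}\label{growth}
With reference to Definition \ref{A}, let $h,j\ge1$ and $h+j<D$. Assume
$\delta=c_{j+1}-c_j$ is positive. Then
\[
c_{h+j}\ge c_h+c_j,\qquad
c_{h+j}\ge c_h\,\frac{\delta^2}{c_{j+1}}\Bigl(\frac{b_{h+j}}k\Bigr)^{j+1}.
\]
\end{lemma}
\begin{proof}
Pick $y\in\Gamma_h(x)$. Put $C=\Gamma_1(x)\cap\Gamma_{h-1}(y)$ and
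$Z=\Gamma_j(x)\cap\Gamma_{h+j}(y)$. Then $|C|=c_h$ and
$|Z|=b_h\cdots b_{h+j-1}/(c_1\cdots c_j)\ge e_j(b_{h+j}/k)^j$. For
$p\in\Gamma_{j+1}(x)$ put $\phi(p)=|C\cap\Gamma_j(p)|$. Apply (\ref{end1})
to the projection on $Y$ of the characteristic vector of $C$. With
$m=c_hc_{j+1}/k$ we get
\begin{equation}\label{var}
\sum_{p\in\Gamma_{j+1}(x)}(\phi(p)-m)^2\le c_he_j.
\end{equation}

Fix $z\in Z$ and let $p$ run over its $b_j$ neighbors in
$\Gamma_{j+1}(x)$. Each vertex of $C$ is at distance $j+1$ from $z$, so it
is at distance $j$ from exactly $\delta$ of these $p$. Hence
$\sum_p\phi(p)=c_h\delta$. If $\phi(p)>0$ then $\partial(y,p)=h+j-1$. The
$c_j$ neighbors of $z$ in $\Gamma_{j-1}(x)$ are also at this distance from
$y$, so at most $c_{h+j}-c_j$ of the $\phi(p)$ are nonzero. The $c_j$
neighbors of $x$ in $\Gamma_{j-1}(z)$ lie in $\Gamma_j(p)\setminus C$, so
$\phi(p)\le\delta$. The first inequality follows. By Cauchy--Schwarz,
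\[
\sum_p(\phi(p)-m)^2\ge
(c_h\delta)^2\Bigl(\frac1{c_{h+j}-c_j}-\frac1{b_j}\Bigr)
\ge\frac{(c_h\delta)^2b_{h+j}}{kc_{h+j}}.
\]
Sum this over $z\in Z$. Each $p$ occurs at most $c_{j+1}$ times, so
(\ref{var}) gives the second inequality.
\end{proof}

\noindent
The next proof localizes a vector to neighborhoods, in the manner of
Garland \cite{Ga}.

\begin{lemma}\label{local}
With the assumptions of Corollary \ref{int},
\[
c_2c_h\xi_h\le c_{h+1}\bigl(b_2c_h+(c_2-1)\xi_{h-1}\bigr).
\]
\end{lemma}
\begin{proof}
Let $f\in E^*_hW$ be a unit vector, so that $\|Rf\|^2=\xi_h$ and
$\|Lf\|^2=\xi_{h-1}$. For $y\in\Gamma_{h-1}(x)$ let $f_y$ be the
restriction of $f$ to $\Gamma_1(y)$. Let $g_y,g'_y$ be the restrictions of
$Rf$ and $Af_y$ to $\Gamma_2(y)$. Then
\[
\langle g_y,g'_y\rangle=\langle LRf,f_y\rangle=\xi_h\|f_y\|^2,\qquad
\|g'_y\|^2=b_2\|f_y\|^2+(c_2-1)|(Lf)_y|^2 .
\]
Also $\sum_y\|f_y\|^2=c_h$ and $\sum_y\|g_y\|^2=\xi_hc_hc_{h+1}/c_2$. Now
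apply Cauchy--Schwarz to $\sum_y\langle g_y,g'_y\rangle$.
\end{proof}

\section{Sequences of graphs}

We will prove our main results by ruling out a sequence of counterexamples.
It is convenient to treat the parameters of such a sequence as elements of
one ordered field.

\begin{notation}\label{N}\rm
Let $\Gamma^{(1)},\Gamma^{(2)},\ldots$ be graphs as in Definition \ref{A},
each with $c_3>c_2$, whose diameters tend to infinity. Fix a nonprincipal
ultrafilter on the positive integers; ``almost all'' refers to it. Let
${}^*\Z\subset{}^*\Q\subset{}^*\R$ be the corresponding ultrapowers. We
regard $k$, and $c_h$ for each ordinary integer $h\geq 0$, as elements of
${}^*\Z$. Put
\[
K=\Q(c_2,c_3,\ldots)\subseteq{}^*\Q .
\]
For $a,b\in{}^*\R$ we write $a=O(b)$ if $|a|\le C|b|$ for some $C\in K$. We
call $a$ {\it negligible} if $|a|<C$ for every positive $C\in K$. An
element $u\in{}^*\R$ is {\it admissible} if $u=-c_2(1+\eta)$, where
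$\eta=(\eta_n)$ and $\eta_n\in\Theta(\Gamma^{(n)})\setminus\{-1\}$ for
almost all $n$.
\end{notation}

\noindent
Notation \ref{N} is in force through Section 8. All subscripts are ordinary
integers.

\begin{lemma}\label{cofinal}
We have $c_{h+2}>c_h$ for all $h$, and each element of $K$ is less than
some $c_h$. Hence $1/k$ is negligible and $k$ is transcendental over $K$.
\end{lemma}
\begin{proof}
The first assertion is Lemma \ref{growth} with $j=2$. An element of $K$ is
a quotient of integer polynomials in the $c_i$, and the denominator has
absolute value at least 1. So the element is at most $Nc_H^N$ for some
ordinary integers $N,H$. If $c_H$ is an ordinary integer we are done by the
first assertion. Otherwise $c_H$ exceeds every ordinary integer, and
$c_{j+1}-c_j\ge c_H/H$ for some $1\le j<H$. Lemma \ref{growth} gives
$c_{h+j}\ge2^{-H}H^{-2}c_Hc_h\ge c_H^{1/2}c_h$ for all $h\ge1$, and we
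iterate this. The last assertion follows since $k>c_h$ for all $h$.
\end{proof}

\begin{lemma}\label{size}
Let $u$ be admissible and $h\ge2$. Then $u_h$ has the sign of $u$, and
\[
u_h=O(k),\qquad u=O(u_h),\qquad u_h=O(u).
\]
\end{lemma}
\begin{proof}
Everything but the last estimate follows from Corollary \ref{int} and
$u_{h+1}=\beta_{h+2}u_h/\xi_h$. For the last we use induction. Suppose
$|u_i|\le C|u|$ for $i\le h$. If $C|u|\le k/4$ then $\xi_h\ge k/3$ by
(\ref{rec}), so $|u_{h+1}|\le3c_{h+1}|u_h|$. Otherwise $k=O(u)$, and we use
$u_{h+1}=O(k)$.
\end{proof}

\noindent
Let $u$ be admissible. A sequence of embeddings $\Q(\eta_n)\to\R$ induces
an embedding $\sigma:K(k,u)\to{}^*\R$ that fixes $K(k)$. We call $\sigma$ a
{\it conjugation}. By Lemma \ref{galois}, $\sigma u$ is admissible.

\begin{lemma}\label{zero}
Let $u$ be admissible and $g\in K[k,u_2,u_3,\ldots]$. If $\sigma g$ is
negligible for every conjugation $\sigma$, then $g=0$.
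\end{lemma}
\begin{proof}
After multiplying by a common denominator of the coefficients, we may
assume by Corollary \ref{int} that $g$ is a sequence of algebraic integers.
A nonzero algebraic integer has a conjugate of absolute value at least 1.
\end{proof}

\section{An algebraic curve}

In this section we apply Runge's method twice. We need a lower bound on the
degree of one of the $u_h$, and the index 20 turns out to be large enough.

\begin{lemma}\label{deg}
As a rational function of $t$ over $K(\mu)$, the function $u_{20}$ has
degree at least $18$.
\end{lemma}
\begin{proof}
We have $u_{20}=F/G$, where
\begin{equation}\label{FG}
F=\beta_{20}\beta_{21}\mu^{10}Q_{18},\qquad G=\mu^{10}Q_{20}.
\end{equation}
These lie in $K[t,\mu]$. They have degree at most 10 in $\mu$, and total
degree at most 21 and 20 respectively. Since
$G(t,0)=(\beta_2\beta_3)^{10}$, the degree of $G$ in $t$ is 20. It suffices
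to show that the common roots of $F,G$ in the algebraic closure of $K(\mu)$
are among $t=c_2,c_3$, and that neither of these is a multiple root of $G$.

If $t\in K\setminus\{c_2,c_3\}$ then $\psi$ is transcendental over $K$, so
$Q_{20}\ne0$. If $t\notin K$ then $\beta_h\neq0$ for $h\ge2$. Suppose
$Q_{18}=Q_{20}=0$ there. By (\ref{Q}) either $Q_{19}=0$ or $\psi=0$. In the
first case, running (\ref{Q}) backwards gives $Q_0=0$. In the second case
$Q_{20}=\beta_2\beta_4\cdots\beta_{20}\neq0$. Both are contradictions.

Setting $\mu=-\beta_3$ turns $G$ into
$\beta_3^{10}\beta_2\beta_4\cdots\beta_{20}$, so $(t-c_2)^2$ does not
divide $G$. The coefficient of $\mu^{10}$ in $G$ is the value of $Q_{20}$
at $\psi=\beta_2$. For this $\psi$ we have $Q_2=0$ and $Q_3=-\beta_3$. At
$t=c_3$ we have $\psi>0$ and $\beta_h\le0$ for $h\ge4$. So by (\ref{Q})
each $Q_h/Q_3$ $(h\ge3)$ is a polynomial in $t$ that is positive at $c_3$.
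Hence $(t-c_3)^2$ does not divide $G$.
\end{proof}

\begin{theorem}\label{alg}
Every admissible $u$ is algebraic over $K(k)$.
\end{theorem}
\begin{proof}
By Lemma \ref{deg}, the elements $\mu,u_{20}$ of $K(t,\mu)$ are
algebraically independent over $K$, and $t$ has degree at least 18 over
$K(\mu,u_{20})$. Therefore the functions
\[
t^l\mu^iu_{20}^j\qquad(0\le l<18,\quad0\le i<300,\quad0\le j\le100)
\]
span a $K$-space of dimension $545400$. For $g$ in this space and $G$ from
(\ref{FG}), the product $gG^{100}$ is a polynomial of degree less than 1300
in $\mu$ and of total degree at most 2416. Just $1300\cdot417=542100$ such
monomials have total degree at least 2000. So we can choose $g\ne0$ such
that $H=gG^{100}$ has total degree less than 2000.

By (\ref{uxw}) we have
$G=\prod_{i=1}^{10}\beta_{2i}\beta_{2i+1}\mu/u_{2i}$. Lemma \ref{size} now
gives $k^{20}=O(G(k,\sigma u))$ and $H(k,\sigma u)=O(k^{1999})$ for every
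conjugation $\sigma$. Thus $g(k,\sigma u)=O(1/k)$. By Lemma \ref{zero} we
get $g(k,u)=0$, so $H(k,u)=0$. The polynomial $H(k,\mu)$ is nonzero because
$k$ is transcendental over $K$.
\end{proof}

\begin{theorem}\label{integral}
Let $u$ be admissible and $h\ge2$. Then $u_h$ is integral over $K[k]$. At
each pole of $k$ in the function field $K(k,u)/K$, the element $u/k$ is
regular and $u_h/u$ is a unit.
\end{theorem}
\begin{proof}
For each conjugation $\sigma$, the elements $g$ with $\sigma g=O(1)$ form a
valuation ring of $K(k,u)$ that contains $K$ but not $k$. Its maximal ideal
consists of the $g$ with $\sigma g$ negligible. Let $\mathcal P$ be the set
of places obtained in this way. These are poles of $k$, so $\mathcal P$ is
finite. By Lemma \ref{size} it suffices to show that all poles of elements
of $\mathcal B=K[k,u,u_h]$ lie in $\mathcal P$.

Suppose $\mathfrak p\notin\mathcal P$ is such a pole. The integral closure
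$\overline{\mathcal B}$ of $\mathcal B$ is a finite $\mathcal B$-module, so
$b\overline{\mathcal B}\subseteq\mathcal B$ for some nonzero
$b\in\mathcal B$. By the Riemann--Roch theorem there is $g\ne0$, with no
pole other than $\mathfrak p$, such that $bg$ vanishes at all places in
$\mathcal P$. The element $g$ lies in every valuation ring that contains
$\mathcal B$, so $g\in\overline{\mathcal B}$ and $bg\in\mathcal B$. This
contradicts Lemma \ref{zero}.
\end{proof}

\begin{corollary}\label{psi}
If $u$ is admissible then $u\ne-\beta_3$; that is, $\psi\ne0$.
\end{corollary}
\begin{proof}
Otherwise $u_3=-\beta_3\beta_4/(\beta_2+\beta_3)$ by (\ref{rec}). As a
function of $k$ this has a pole at $c_2(1+c_3)/(1+c_2)$, since that number
is less than $c_3$ and $c_4$. This contradicts Theorem \ref{integral}.
\end{proof}

\section{The branches of the curve}

We now let $t$ vary, and count the zeros of $u_h$ on the curve found above.

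\begin{notation}\label{B}\rm
Fix finitely many admissible elements. Let $f(t,\mu)$ be the product of
their distinct minimal polynomials over $K(k)$, with $k$ replaced by $t$.
By Theorem \ref{integral}, $f$ lies in $K[t,\mu]$ and is monic in $\mu$.
Let $\hat K$ be the real closure of $K$. The roots $\mu$ of $f$ are Puiseux
series in decreasing powers of $t$, with coefficients in
$\hat K(\sqrt{-1})$. We call them {\it branches}. The {\it exponent} of a
series is the exponent of its leading term. A branch is {\it real} if its
coefficients are in $\hat K$. Fix $t_0\in K$ that differs from every $c_h$,
exceeds $c_3$, and exceeds all roots in $\hat K$ of $f(t,0)$, of
$f(t,-\beta_3)$ and of the discriminant of $f$. By a {\it point} we mean a
solution $(t,\mu)$ of $f=0$ with $t\in\hat K$ and $t\ge t_0$.
\end{notation}

\noindent
We make some comments. The polynomial $f(t,-\beta_3)$ is nonzero by
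Corollary \ref{psi}, so $t_0$ exists. By Lemma \ref{cofinal} we have
$c_h>t_0$ for large $h$. At each point $\mu$ and $\psi$ are nonzero, and
the curve is unramified over the $t$-line. By Theorem \ref{integral} each
$u_h$ is regular at every point. By the same theorem, on each branch the
series $u_2,u_3,\ldots$ have a common exponent, which is at most 1.

The points with $\mu\in\hat K$ form the graphs of finitely many continuous
semialgebraic functions on $[t_0,\infty)$, one for each real branch, and
the intermediate value theorem holds for such functions
\cite[Chapter 2]{BCR}. In particular $\psi$ has constant sign on a real
branch. Since $k$ exceeds all of $\hat K$, each of our admissible elements
$u$ determines a real branch, and distinct elements determine distinct
branches. A rational function over $K$ has the same sign at $(k,u)$ as it
has on this branch for all large $t$.

\begin{definition}\rm
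A real branch on which $\psi>0$ has {\it type I} if its exponent is less
than 1, and {\it type II} if its exponent is 1. Every other branch has {\it
type III}. Consider a point at which $t$ is one of the $c_i$, and let $j$
be least with $t=c_j$. We call the point {\it special} if $Q_{j-1}=0$
there.
\end{definition}

\begin{lemma}\label{points}
With reference to Notation \ref{B}, the following hold.
\begin{description}
\item[{\rm(i)}] At a point with $t\notin\{c_2,\ldots,c_{h+1}\}$, both $Q_h$
and $u_h$ are nonzero $(h\ge2)$.
\item[{\rm(ii)}] A special point lies on a branch of type I or II. With $j$
as above, a special point is determined by $j$ and the signs of
$Q_0,\ldots,Q_{j-2}$.
\item[{\rm(iii)}] At a nonspecial point with $t\in\{c_h,c_{h+1}\}$, the
order of vanishing of $u_h$ is at least that of $\beta_h\beta_{h+1}$.
\end{description}
\end{lemma}
\begin{proof}
(i) Use induction, the equation $u_hQ_h=\beta_h\beta_{h+1}Q_{h-2}$, and the
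regularity of $u_h$.

(ii) At $t=c_j$ the scalars $\beta_2,\ldots,\beta_{j-1}$ are positive. Let
$S$ be the symmetric tridiagonal matrix with zero diagonal whose
off-diagonal entries are their square roots. Let $\theta^2=\psi$. Put
$p_i=Q_i$ for even $i$ and $p_i=\theta Q_i$ for odd $i$. By (\ref{Q}) and
$Q_{j-1}=0$, the vector with entries $p_i/\sqrt{\beta_2\cdots\beta_{i+1}}$
$(0\le i\le j-2)$ is an eigenvector of $S$ for $\theta$. So
$\theta\in\hat K$, whence $\psi>0$ and $\mu\in\hat K$. Take $\theta>0$.
Eigenvectors with the same signs are not orthogonal, so they have the same
$\theta$, and $\theta$ determines $\mu$.

(iii) Let $j$ be least with $t=c_j$. By Lemma \ref{cofinal}, either
$h\in\{j-1,j\}$, or $h=j+1$ and $c_{j+1}=c_j$. We have $Q_{j-1}\ne0$ and
$\beta_j=0$, so $Q_j\ne0$ by (\ref{Q}). Similarly $Q_{j+1}\ne0$ if
$c_{j+1}=c_j$. Thus $Q_h\ne0$, and (\ref{uxw}) gives the result.
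\end{proof}

\begin{lemma}\label{sign}
Consider a branch of type II.
\begin{description}
\item[{\rm(i)}] For all large $h$, the function $u_h$ is positive at
$t=t_0$.
\item[{\rm(ii)}] For all $h$ outside a set of density zero, $u_h$ is
negative for large $t$.
\end{description}
\end{lemma}
\begin{proof}
(i) At $t_0$ each $w_h$ is finite and nonzero by Lemma \ref{points}(i), and
$\beta_h<0$ for large $h$. For such $h$, if $w_h\notin(0,1)$ then
$w_{h+1}<0$ by (\ref{uw}), (\ref{wrec}). So $w_h<1$ for all large $h$, and
then $u_h>0$ by (\ref{uw}).

(ii) In this part all inequalities are meant for large $t$. By (\ref{uw}),
$u_h>0$ if and only if $w_h>1$. Fix an ordinary integer $N$ and put
$\varepsilon=5^{-N}/2$. The exponent of $\psi$ is at most 1. So by Lemma
\ref{cofinal}, for large $h$ we have $\psi/\beta_j\le\varepsilon$ for all
$j>h$. Suppose $w_h>1$ for such an $h$. Then $0<w_{h+1}<\varepsilon$ by
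(\ref{wrec}). Note $\beta_{j+1}/\beta_{j+2}\le2$. If $j>h$ and
$0<w_j\le1/2$, then (\ref{wrec}) gives $w_{j+1}<0$ and
$0<w_{j+2}\le\varepsilon+4w_j$. Hence $0<w_{h+1+2i}\le5^i\varepsilon$ for
$0\le i\le N$, and $w_j<1$ for $h<j\le h+2N$. So the gaps between the
exceptional $h$ tend to infinity.
\end{proof}

\noindent
Call $h$ {\it good} if $h$ is odd, $c_h>t_0$, and $u_h$ vanishes at some
point of every branch of type II. By Lemma \ref{sign} there are infinitely
many good $h$.

\begin{theorem}\label{count}
There is no branch of type III, and each branch of type I has exponent $0$.
Let $h$ be good. Then $u_h$ vanishes at no point of a branch of type I, and
it has exactly one zero, counting multiplicity, on each branch of type II.
\end{theorem}
\begin{proof}
Let $n_2,n_3$ be the numbers of branches of types II and III, and let $\nu$
be the sum of the exponents of all branches. The product of $u_h$ over all
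branches is a nonzero polynomial in $t$ of degree $\nu$. For each
$t\ge t_0$, exactly $n_3$ points over $t$ lie on no branch of type I or II.
By Lemma \ref{points}(ii),(iii), those over $c_h$ and $c_{h+1}$ contribute
at least $2n_3$ roots of our polynomial, counting multiplicity. The
branches of type II contribute at least $n_2$ more. Thus
\begin{equation}\label{lower}
\nu\ge n_2+2n_3 .
\end{equation}

Write all branches as series in $t^{-1/N}$. The substitution
$t^{1/N}\mapsto e^{2\pi i/N}t^{1/N}$ permutes them and preserves exponents.
A branch of type I has positive leading coefficient, because $\psi>0$. If
its exponent $a$ is positive, the substitution multiplies this coefficient
by $e^{2\pi ia}\ne1$, so the image has type III. Hence at most $n_3$
branches of type I have positive exponent, and each such exponent is less
than 1. It follows that $\nu\le n_2+2n_3$, with strict inequality if
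$n_3>0$. Comparing with (\ref{lower}) we get $n_3=0$ and $\nu=n_2$. So the
exponents of type I are nonpositive with sum zero, and $u_h$ has no zeros
beyond the $n_2$ already counted.
\end{proof}

\begin{corollary}\label{unique}
There is at most one branch of type I. There is at most one branch of type
II on which every $u_i$ $(i\ge2)$ is negative for large $t$. For good $h$,
the point over $c_h$ on either of these branches is special.
\end{corollary}
\begin{proof}
On a branch of type I the series $\psi$ has exponent 2, so each $Q_i$ is
positive for large $t$. On a branch of the second kind, $Q_i$ has sign
$(-1)^{\lfloor i/2\rfloor}$ for large $t$ by (\ref{uxw}). By Lemma
\ref{points}(i), in both cases $Q_i$ keeps its sign at all points with
$t>c_{i+1}$.

By Theorem \ref{count} and Lemma \ref{points}(iii), the point over $c_h$ on
a branch of type I is special. Likewise a branch of the second kind has a
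special point over $c_h$ or $c_{h+1}$. If $c_{h+1}>c_h$ then at $t=c_{h+1}$
the scalars $Q_{h-1},Q_{h-2}$ have opposite signs, as $h$ is odd. So
$Q_h=Q_{h-1}-\beta_hQ_{h-2}\neq0$ and that point is not special. This
proves the last assertion. The others follow from Lemma \ref{points}(ii),
since distinct real branches have no point in common.
\end{proof}

\begin{corollary}\label{two}
There is at most one positive admissible element; it is $O(1)$ and its
branch has type I. There is at most one negative admissible element; it is
less than $-c_2b_3$ and its branch has type II.
\end{corollary}
\begin{proof}
By Lemmas \ref{size} and \ref{sign}(ii), the branch of a positive $u$ does
not have type II. So it has type I and exponent 0. For negative $u$,
Theorem \ref{count} gives $\psi>0$. Thus $u<-c_2b_3$ and the branch has
type II. Any two admissible elements may be included in Notation \ref{B},
so uniqueness follows from Lemma \ref{size} and Corollary \ref{unique}.
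\end{proof}

\section{The two admissible elements}

In this section we compute the positive admissible element, and we show
that a negative one forces $c_2=1$.

\begin{theorem}\label{pos}
Let $u>0$ be admissible. Then $u=c_4-c_2$, and
\[
c_{h+2}-c_h=\frac{c_4-c_2}{c_2}\,(c_h-c_{h-2})\qquad(h\ge2).
\]
\end{theorem}
\begin{proof}
We first show that almost all $\eta_n$ are rational. Suppose not. By
Corollary \ref{two} almost all are quadratic, and the conjugate $u'$ of $u$
is negative. In Notation \ref{B} let $f$ be the common minimal polynomial
of $u,u'$. The branch of $u$ is the only one whose exponent is not 1. It is
therefore fixed by the automorphisms of $\hat K(\sqrt{-1})/K$ and by the
substitution in the proof of Theorem \ref{count}. So it lies in $K[[1/t]]$.

For each $h$, some nontrivial $K$-linear combination $g$ of $1,u,u_h$ has
no term in $t^0$ or $t^{-1}$ on this branch. Then $g=O(k^{-2})$, while its
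conjugate $g'$ is $O(k)$. So $gg'$ is negligible. A nonzero $K$-multiple of
$gg'$ lies in ${}^*\Z$, so $g=0$. Since $u\notin K$ we get $u_h\in K+Ku$.
The equation $u_3(\beta_2-u)=\beta_4u$ now shows that $f$ has degree 2 in
$\mu$.

Let $\gamma\in K$ be the constant term of the branch of $u$. Let
$N\in K\cap{}^*\Z$ be a positive common denominator of $\gamma$ and the
coefficients of $f$. The branch is not constant, because $f$ is
irreducible. So we may take $t_0$ large enough that $0<|\mu-\gamma|<1/N$ at
all of its points. For good $h$, the function $u_h\in K+K\mu$ vanishes at a
point of the other branch. At that point $\mu\in K$, and $t$ is some $c_j$
by Lemma \ref{points}(i). Hence both roots of $f(c_j,\mu)$ lie in $K$.
After multiplication by $N$ they are roots of a monic quadratic over
${}^*\Z$, so they lie in ${}^*\Z$. This contradicts $0<|N\mu-N\gamma|<1$ on
the branch of $u$.

We have shown that $r=u/c_2=-1-\eta$ lies in ${}^*\Z$. Also $r>0$ and
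$r=O(1)$. Suppose $u_i=rc_ic_{i-1}$ for $i\le h$, as is the case for $h=2$.
Put $c=c_h+r(c_h-c_{h-2})$. By (\ref{rec}),
\begin{equation}\label{step}
\xi_h=c_{h-1}(k-c),\qquad u_{h+1}=rc_{h+1}c_h\,\frac{k-c_{h+2}}{k-c}.
\end{equation}
So $u_{h+1}-rc_{h+1}c_h$ is a negligible element of ${}^*\Z$, and is
therefore zero. This gives $c_{h+2}=c$ and continues the induction. The
case $h=2$ gives $u=c_4-c_2$.
\end{proof}

\begin{theorem}\label{neg}
If there is a negative admissible element then $c_2=1$.
\end{theorem}
\begin{proof}
Let $u<0$ be admissible and suppose $c_2\ge2$. We first work at $(k,u)$. By
Lemma \ref{size} and (\ref{uw}) we have $w_h<1$ for all $h\geq 2$, and
$w_2=\psi/\beta_2>0$. So by (\ref{wrec}), $0<w_h<1$ for even $h$ and
$w_h<0$ for odd $h$. Using (\ref{rec}), (\ref{uw}) define
\[
\lambda_h=\frac{\xi_h}{\beta_{h+2}}=\frac{u_h}{u_{h+1}}
=\frac{w_{h+2}}{w_h}.
\]
A bar will denote the standard part in $\R$. Lemma \ref{local} gives
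\begin{equation}\label{gap}
\bar\lambda_2\le1/2,\qquad
1-\bar\lambda_{h+1}\ge(1-\bar\lambda_h)/2>0\qquad(h\ge2).
\end{equation}
The same lemma gives $c_2\xi_2\le c_3b_2$, while
$\xi_2=\beta_2-u>b_2+c_2b_3$. Therefore $c_3\ge c_2(c_2+1)$, and so
$(c_3-c_2)^2/c_3\ge8/3$. By Lemma \ref{growth} the standard part of
$c_h/c_{h+2}$ is at most $3/8$. For even $h\ge4$ we have
$\bar w_h\le\bar w_4\le1/2$ and
\[
\lambda_h\lambda_{h+1}
=\frac{\beta_{h+1}}{\beta_{h+3}}\cdot\frac{1-w_{h+2}}{1-w_h},
\]
so $\bar\lambda_h\bar\lambda_{h+1}\le3/4$. One of the two factors is then
less than $7/8$. By (\ref{gap}) we get $\lambda_j<31/32$ for all even
$j\ge6$. For these $j$ we have $|u_j|>\beta_{j+1}$ and
$|u_{j+1}|<\beta_{j+2}$ by (\ref{uw}), so
\begin{equation}\label{ratio}
c_j/c_{j+1}\le\beta_{j+1}/\beta_{j+2}<\lambda_j<31/32 .
\end{equation}
Put $\varepsilon=10^{-4}$. Since $w_{j+2}=\lambda_jw_j$ and $\psi=O(k)$,
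there is an even $l\ge6$ with $0<w_l<\varepsilon$ and $\psi<10^{-6}c_lk$.

We now pass to the branch of $u$. On it $0<w_l<\varepsilon$ and
$0<\psi<10^{-6}c_lt$ for all large $t$. Choose a good $h>l$ so large that
these inequalities hold at $t=c_h$, and work at that point. It is special
by Corollary \ref{unique}, and $c_{h-1}<c_h$ by (\ref{ratio}). So
$Q_{h-1}=0$, which means $w_{h-1}=1$. For even $j$ with $l\le j\le h-1$ put
$y_j=w_j(t-c_j)/t$. By (\ref{ratio}) we have $|w_j|\le32|y_j|$. Note
$0<y_l<\varepsilon$. If $j\le h-3$ and $0<y_j<\varepsilon$, then
(\ref{wrec}) gives
\[
0<y_{j+2}\le\frac{\psi}{tc_{j+1}}+\frac{c_j}{c_{j+1}}\cdot\frac{y_j}{1-w_j}
<10^{-6}+\frac{31}{32}\cdot\frac{\varepsilon}{1-32\varepsilon}<\varepsilon .
\]
By induction $w_{h-1}<32\varepsilon<1$, a contradiction.
\end{proof}

\section{The thin irreducible $T$-modules with endpoint 2}

We return to a single graph and prove our main result.

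\begin{theorem}\label{main}
There is an absolute constant $D_0$ with the following property. With
reference to Definition \ref{A}, assume $D\ge D_0$. Let $W$ be a thin
irreducible $T$-module with endpoint 2 and local eigenvalue $\eta$. Then
$\eta$ is an integer, and one of the following holds:
\begin{description}
\item[{\rm(i)}] $\eta=-1$;
\item[{\rm(ii)}] $\eta=-c_4/c_2$;
\item[{\rm(iii)}] $\eta\ge b_3$, $c_2=1$, and $D$ is odd.
\end{description}
Moreover at most one value of $\eta$ satisfies {\rm(iii)}, among all base
vertices of all graphs with the intersection array of $\Gamma$.
\end{theorem}
\begin{proof}
We claim that for all sufficiently large $D$: (a) each element of
$\Theta(\Gamma)$ below $-1$ equals $-c_4/c_2$; (b) $\Theta(\Gamma)$ has at
most one element above $-1$; (c) if there is such an element, then it
exceeds $b_3-1$ and $c_2=1$. Otherwise one of (a)--(c) fails for a sequence
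of graphs whose diameters tend to infinity. These graphs have $c_3>c_2$ by
Lemma \ref{galois}, so Notation \ref{N} applies. The offending local
eigenvalues give admissible elements that contradict Corollary \ref{two},
Theorem \ref{pos} or Theorem \ref{neg}. This proves the claim.

By (a), (b) at most one element of $\Theta(\Gamma)$ is irrational. So all
elements are integers by Lemma \ref{galois}. If $\eta>b_3-1$ then $D$ is
odd by Theorem \ref{MT}.
\end{proof}

\begin{corollary}
With reference to Definition \ref{A}, assume $D\ge D_0$. Up to isomorphism
there are at most three thin irreducible $T$-modules with endpoint 2, and
at most two if $c_2>1$ or $D$ is even. Each has dimension $D-1$ or $D-3$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{MT} and \ref{main}. By \cite{MT2} the only other
possible dimension is $D-2$, and it requires that $D$ be even and
$\eta=b_3-1\ge0$.
\end{proof}

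\begin{note}\rm
The number three cannot be lowered. Write $[i]=1+q+\cdots+q^{i-1}$. Let
$\Gamma$ be the doubled Grassmann graph, that is, the inclusion graph on
the subspaces of dimensions $m$ and $m+1$ in $\mathbb F_q^{2m+1}$
$(m\ge2)$. Here $D=2m+1$, $k=[m+1]$, $c_{2i-1}=c_{2i}=[i]$,
$\theta_1^2=q[m]^2$ and $\theta_d^2=q^m$ \cite[Section 9.3]{BCN}. Let
$\dim x=m$. Under the relation $\partial=2$, the set $\Gamma_2(x)$ is the
$q$-clique extension of the $[m]\times[m+1]$ grid. So the eigenvalues of
$E^*_2A_2E^*_2$ on $U$ include
\[
-1,\qquad \tilde\theta_1=-q-1=-c_4/c_2,\qquad \tilde\theta_d=qb_2-1 .
\]
Eigenvectors for the last two generate thin modules by
\cite[Lemma 12.1]{MT2}. For the first, take distinct $y,z\in\Gamma_2(x)$
with $x\cap y=x\cap z$ and $x+y=x+z$. Let $v$ be the difference of their
characteristic vectors. A vertex $p$ satisfies
$\partial(p,y)=\partial(p,x)+2$ if and only if
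$p\cap(x+y)=p\cap x\not\subseteq x\cap y$. Hence $E^*_hA_{h+2}v=0$ for all
$h$. Since the entries of $v$ sum to zero, we get
$(A_i+A_{i-2}+\cdots)v=E^*_{i+2}A_iv$ for all $i$. These vectors span a
thin irreducible module with endpoint 2 and local eigenvalue $-1$.
\end{note}

\begin{note}\rm
Some lower bound on $D$ is needed. The bipartite double of the
Hoffman--Singleton graph has $D=5$ and $c_4/c_2=6$. It has
$\tilde\theta_1=-3$ as an eigenvalue of $E^*_2A_2E^*_2$ on $U$, and the
corresponding modules are thin by \cite[Lemma 12.1]{MT2}.
\end{note}

\section{The case in which all modules with endpoint 2 are thin}

We say $\Gamma$ is {\it $2$-thin at $x$} if every irreducible $T$-module
with endpoint 2 is thin. In this case a trace computation relates the local
eigenvalues to the intersection numbers. Relations of this kind appear in
\cite{Cu2,Ma}, and for endpoint 1 in \cite{T2}. We derive the form that we
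need.

\begin{lemma}\label{trace}
With reference to Definition \ref{A}, assume $\Gamma$ is $2$-thin at $x$.
Let the sums below run over the $k_2-k$ modules with endpoint 2 in an
orthogonal decomposition of $V$, where $u=u_h=0$ if $\eta=-1$. Then for
$2\le h\le D-2$,
\[
\sum u=kb_3(c_2-1),\qquad
\sum uu_h=kb_3\bigl(b_2(c_{h+1}-1)-(c_2-1)c_hb_{h+1}\bigr).
\]
\end{lemma}
\begin{proof}
Let $1\le h\le D-2$. On $E^*_2V$ all diagonal entries of
$e_h^{-1}E^*_2A_hE^*_{h+2}A_hE^*_2$ equal 1. This matrix acts on $s_2$ as
$c_{h+1}c_{h+2}/c_2$, and on $RY$ as $\beta_{h+2}/\beta_2$ by (\ref{Ri}),
(\ref{end1}). From (\ref{Q}) we find
$Q_{h+2}/Q_h=\psi-\beta_{h+1}-\beta_{h+2}-u_h$. Taking the trace with the
help of Theorem \ref{MT} gives
\[
k_2=\frac{c_{h+1}c_{h+2}}{c_2}+(k-1)\frac{\beta_{h+2}}{\beta_2}
+\sum\Bigl(1+\frac{u(\beta_2-\beta_{h+1}-\beta_{h+2}-u_h)}
{\beta_2\beta_3}\Bigr).
\]
The case $h=1$ is the first equation. Substituting it in the general case
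gives the second.
\end{proof}

\noindent
We will use the following known characterization \cite{Cuy,Ko,RS}. Let
$\Gamma$ be a bipartite distance-regular graph with $D\ge6$, $c_2=1$,
$c_3=c_4=q+1\ge2$ and $k\ge q^2+q+1$. Then $\Gamma$ is a doubled Odd graph
if $q=1$ and a doubled Grassmann graph if $q\ge2$.

\begin{theorem}\label{class}
There is an absolute constant $D_1$ with the following property. With
reference to Definition \ref{A}, assume $D\ge D_1$ and $\Gamma$ is $2$-thin
at $x$. Then one of the following holds:
\begin{description}
\item[{\rm(i)}] $c_i=1+q+\cdots+q^{i-1}$ for $1\le i\le D-1$, where
$q=c_2-1\ge1$;
\item[{\rm(ii)}] $\Gamma$ is a doubled Odd graph or a doubled Grassmann
graph.
\end{description}
\end{theorem}
\begin{proof}
If $c_3=1$ then Lemmas \ref{galois} and \ref{trace} give $c_{D-1}=1$. Then
$\Gamma$ is the incidence graph of a thick generalized $D$-gon, so $D\le8$
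\cite{FH}. Hence if the theorem is false, there is a sequence of
counterexamples as in Notation \ref{N}, each with $D\ge D_0$. We may assume
they all fall under the same one of the following two cases.

{\it Case 1: no module has $\eta>-1$.} By Theorem \ref{main} each $u$ in
Lemma \ref{trace} is $0$ or $c_4-c_2$. Put $q=c_2-1$. That lemma with $h=2$
gives
\[
b_2(c_3-1)-qc_2b_3=q(c_4-c_2).
\]
Since $k$ is transcendental over $K$ we get $c_3=1+qc_2$. In particular
$q\ge1$, and then $c_4-c_2=q^2c_2$. Fix a graph of the sequence for which
these equations hold. As $\sum u>0$, it has a module with $u=q^2c_2$. For
this module Lemma \ref{trace} gives
\begin{equation}\label{one}
qu_h=b_1b_2-b_{h+1}(b_2+qc_h)\qquad(2\le h\le D-2).
\end{equation}
We show by induction that $c_{h+1}=[h+1]$ and $u_h=q^2c_hc_{h-1}$ for
$h\le D-2$. This holds for $h\le2$. For $h\ge3$, the computation
(\ref{step}) gives $k\ne[h+1]$ and
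$u_h=q^2c_hc_{h-1}b_{h+1}/(k-[h+1])$. Insert this in (\ref{one}) and use
the identity
\[
(k-[h+1])(b_2+q[h])+q^3[h][h-1]=b_1b_2 .
\]
We obtain $b_{h+1}=k-[h+1]$, which completes the induction. So (i) holds, a
contradiction.

{\it Case 2: some module has $\eta>-1$.} Then $c_2=1$. Put
$\tau_h=c_{h+1}-1$. Lemma \ref{trace} now reads $\sum u=0$ and
$\sum uu_h=kb_2b_3\tau_h$. So a positive $u$ also occurs, and Theorem
\ref{pos} gives $\tau_4=c_4\tau_2$ and $\tau_5=c_4\tau_3$. The modules with
$u>0$ contribute $O(k^2)$ to $\sum uu_h$. From now on let $u$ be the
negative admissible element, and write $\approx$ for equality up to a
negligible term. It follows that $u_h/u\approx\tau_h/\tau_2$, so
$\xi_h/k\approx c_{h+1}\tau_h/\tau_{h+1}$ by (\ref{rec}). Put $z=-u/k$ and
$\rho=\tau_3/\tau_2\ge1$. The first equation of (\ref{rec}) for $h=2,3,4$
becomes
\[
1+z\approx c_3/\rho,\qquad 1+(\rho-1)z\approx\rho,\qquad
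c_3+(c_4-\rho)z\approx c_5/\rho .
\]
Suppose $\rho>1$. Then $z\approx1$, so $c_3=2\rho$ and
$\rho(\rho+c_4)=c_5=1+c_4(2\rho-1)$. This gives $c_4=\rho+1<c_3$, which is
impossible. Hence $\rho=1$; that is, $c_3=c_4$. Also $k>c_3^2$. By the
characterization above, (ii) holds for almost all graphs of the sequence, a
contradiction.
\end{proof}

\noindent
The hypercubes, the folded $2D$-cubes and the bipartite dual polar graphs
satisfy (i). Our argument does not determine $k$ in that case.

\end{document}
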